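\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\mal}{\mathsf{m}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{The Ideal Membership Problem for Constrained Problems Beyond Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ideal Membership Problem for a constraint language asks whether a polynomial vanishes on all solutions of a constraint satisfaction instance. The dichotomy theorems of Mastrolilli (Boolean domain) and of Rafiey, Soleymani and Jaillet (finite rational domains) fix the degree $d$ and give $n^{O(d)}$-time algorithms.

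We determine, for every finite domain and every field, when the degree can be removed from the exponent of $n$. For polynomials listed by their monomials this is possible whenever the language with constants has a weak near-unanimity polymorphism: the time is $2^{O(d)}$ times a polynomial. The dichotomy therefore extends to logarithmic degree. It extends no further, even over the Boolean domain, unless $\mathrm{FPT}=\mathrm{W[P]}$. For arithmetic circuits we obtain a trichotomy, by characterizing the languages whose solution sets satisfy a Schwartz--Zippel lemma. Finally, over non-negative rational domains we prove a dichotomy for polynomials of arbitrary degree with boundedly many terms.
\end{abstract}

\section{Introduction}

Given polynomials $f,f_1,\ldots,f_r\in\Field[x_1,\ldots,x_n]$ over a field $\Field$, the \textsc{Ideal Membership Problem} ($\IMP$) is to decide whether $f\in\langle f_1,\ldots,f_r\rangle$. An important special case arises when the ideal consists of the polynomials vanishing on the solutions of a Constraint Satisfaction Problem ($\CSP$). Mastrolilli~\cite{M21} proposed to classify this case according to the constraint language, motivated by the bit complexity of Sum-of-Squares proofs~\cite{RW17}.

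His main theorem, whose minority case is joint work with Bharathi~\cite{BM24}, is a dichotomy over the Boolean domain. If the language is closed under $\mathsf{Majority}$, $\mathsf{Minority}$, $\mathsf{Max}$ or $\mathsf{Min}$, then membership of polynomials of degree $d\ge1$ is decidable in time $n^{O(d)}$. Otherwise the problem is coNP-complete for some $d\le2$. Bortolotti and Mastrolilli~\cite{BoM26} settled the remaining case with $d=1$. Bulatov and Rafiey~\cite{BR22,BR22b} developed the algebraic approach over larger domains and found several tractable classes. Recently Rafiey, Soleymani and Jaillet~\cite{RSJ26} classified the problem over $\Qq$ for every finite language and every fixed degree. In particular, they proved that all fixed degrees are tractable when the language with constants has a weak near-unanimity polymorphism.

In these classifications the degree is a constant. The bound $n^{O(d)}$ is natural for dense polynomials. However, a polynomial with few monomials, or with a small circuit, has a much shorter description, and then the bound is superpolynomial as soon as $d$ grows. This issue is raised in~\cite{M21}, where the dependence on $d$ is removed for suitably sparse polynomials over $\mathsf{Min}$-closed and $\mathsf{Max}$-closed languages.

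\paragraph{This paper:} We make the degree part of the input and ask for which languages it has to appear in the exponent of $n$. We answer this for all finite domains, all fields, and both standard representations of polynomials.

\subsection{Main Results}

Fix a field $\Field$, a finite domain $D\subseteq\Field$ with $|D|\ge2$, and a finite constraint language $\Gamma$ over $D$. Let $\Gamma^*=\Gamma\cup\{\{a\}\mid a\in D\}$. An instance $\Cc$ of $\CSP(\Gamma)$ with $n$ variables has a solution set $\Sol(\Cc)\subseteq D^n$. Its \emph{combinatorial ideal} $\I_\Cc$ is the vanishing ideal of $\Sol(\Cc)$.

\begin{definition}
The input of $\IMP(\Gamma)$ is an instance $\Cc$ of $\CSP(\Gamma)$ and a polynomial $f$, given as a list of terms with exponents in unary. The question is whether $f\in\I_\Cc$. In $\IMP^{\mathrm{circ}}(\Gamma)$ the polynomial is given by an arithmetic circuit of formal degree $d$.
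\end{definition}

We write $N$ for the input length. Field operations have unit cost, and the constants hidden in $O(\cdot)$ may depend on $\Gamma$ but never on $d$. Over $\Qq$ and over finite fields, the bounds for $\IMP(\Gamma)$ also hold for bit complexity. We abbreviate weak near-unanimity to WNU; see Section~\ref{sect:background} for the definitions.

\begin{theorem}\label{th:main}
Suppose that $\Gamma^*$ has a WNU polymorphism. Then, over every field, $\IMP(\Gamma)$ can be solved deterministically in time
\[
|D|^{cd}\cdot N^{O(1)},
\]
where $c$ is an absolute constant and $d\le\deg f$ is the largest number of variables in a monomial of $f$.
\end{theorem}

Together with the known hardness result (Lemma~\ref{lem:constants} and the comment after it), this extends the dichotomy from constant to logarithmic degree.

\begin{corollary}\label{cor:log}
If $\Gamma^*$ has a WNU polymorphism, then $\IMP(\Gamma)$ is solvable in polynomial time for polynomials of degree $O(\log N)$. Otherwise it is coNP-hard for a constant degree.
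\end{corollary}

Both the range of degrees and the exponential dependence on $d$ are best possible, already for one $\mathsf{Max}$-closed Boolean relation.

\begin{theorem}\label{th:optimal}
Let $\Gamma_0=\{x\vee y\vee\neg z\}$ over $\{0,1\}$, and let $\omega$ be a computable, non-decreasing, unbounded function. Unless $\mathrm{FPT}=\mathrm{W[P]}$, the problem $\IMP(\Gamma_0)$ can be solved neither in polynomial time for degree at most $\omega(N)\log N$, nor in time $2^{d/\omega(d)}N^{O(1)}$ for degree $d$.
\end{theorem}

The assumption $\mathrm{FPT}\ne\mathrm{W[P]}$ follows from $\mathrm{FPT}\ne\mathrm{W[1]}$; see~\cite{FG06} for these classes.

For circuits the borderline is different, and it depends on the characteristic.

\begin{definition}\label{def:pmaltsev}
For a prime $q$, the language $\Gamma$ \emph{encodes equations modulo $q$} if there are $e\ge1$, a set $U\subseteq D^e$ and a map $h$ from $U$ onto a nonzero $\Field_q$-vector space such that
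\[
\{(a_1,a_2,a_3,a_4)\in U^4\mid h(a_1)-h(a_2)+h(a_3)=h(a_4)\}
\]
is pp-definable from $\Gamma^*$. For $p$ prime or zero, $\Gamma$ is \emph{$p$-Mal'tsev} if it has a Mal'tsev polymorphism and does not encode equations modulo any prime $q\ne p$.
\end{definition}

Being $0$-Mal'tsev means having both a Mal'tsev and a majority polymorphism (Remark~\ref{rem:pixley}). The next theorem says exactly when solution sets satisfy an analogue of the Schwartz--Zippel lemma. It uses no complexity assumption.

\begin{theorem}\label{th:sz}
Let $p\ge0$ be the characteristic of $\Field$.
\begin{enumerate}[(a)]
\item If $\Gamma$ is $p$-Mal'tsev, then for every satisfiable instance $\Cc$ one can sample a solution $x$ in expected polynomial time so that, for every $f\notin\I_\Cc$,
\[
\Pr[f(x)\ne0]\ \ge\ 4^{-(|D|-1)^2\deg f}.
\]
\item Otherwise, for every sufficiently large $d$ there are instances with arbitrarily many variables $n$ such that every distribution on solutions has $\Pr[f(x)\neq0]\le n^{-\Omega(d)}$ for some $f\notin\I_\Cc$ of degree at most $d$. Moreover, $\IMP^{\mathrm{circ}}(\Gamma)$ parameterized by $d$ is $\mathrm{coW[1]}$-hard.
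\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tri}
Let $p$ be the characteristic of $\Field$. The problem $\IMP^{\mathrm{circ}}(\Gamma)$ is
\begin{enumerate}[(i)]
\item solvable in randomized time $2^{O(d)}N^{O(1)}$, if $\Gamma$ is $p$-Mal'tsev;
\item solvable in time $n^{O(d)}N^{O(1)}$ and $\mathrm{coW[1]}$-hard, if $\Gamma$ is not $p$-Mal'tsev but $\Gamma^*$ has a WNU polymorphism;
\item coNP-hard for a constant degree, in all other cases.
\end{enumerate}
\end{corollary}

Finally, we drop the degree bound and bound the number of terms instead. The following theorem covers the standard domains $\{0,1,\ldots,|D|-1\}$.

\begin{theorem}\label{th:few}
Let $\Field=\Qq$ and $D\subseteq\Qq_{\ge0}$. If $\Gamma^*\cup\{D\setminus\{0\}\}$ has a WNU polymorphism, then for every fixed $s$ the problem $\IMP(\Gamma)$ is in P for polynomials of arbitrary degree with at most $s$ terms. Otherwise this problem is coNP-complete for some $s$.
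\end{theorem}

\subsubsection{Some Applications}

Theorem~\ref{th:main} follows from a statement over the integers, Theorem~\ref{th:lattice}. It computes a small set of solutions which depends only on $\Cc$ and on the variable sets of the monomials, and on which it suffices to evaluate $f$. The same set works for coefficients in any commutative ring, for example $\Zz/m\Zz$ with $m$ part of the input. By linear algebra it also yields all polynomials of $\I_\Cc$ supported on a given list of monomials. For integer domains, it gives in polynomial time a basis of the lattice generated by $\Sol(\Cc)$.

\paragraph{Paper Structure:} Section~\ref{sect:background} collects the known results that we use. Theorem~\ref{th:main} is proved in Section~\ref{sect:tract}, Theorem~\ref{th:sz}(a) in Section~\ref{sect:maltsev}, and Theorem~\ref{th:few} in Section~\ref{sect:few}. Section~\ref{sect:hard} proves Theorem~\ref{th:optimal}, Theorem~\ref{th:sz}(b) and Corollary~\ref{cor:tri}.

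\section{Background and Notation}\label{sect:background}

\subsection{Constraint Satisfaction and Polymorphisms}

We refer to~\cite{BKW17} for an introduction. A \emph{polymorphism} of a language is an operation on $D$ which, applied coordinatewise, preserves each of its relations. The polymorphisms of $\Gamma^*$ are \emph{idempotent}, that is, $t(x,\ldots,x)=x$. Let $\A$ be the algebra on $D$ having these polymorphisms as its operations. A relation is \emph{pp-definable} from $\Gamma^*$ if it can be defined from $\Gamma^*$ using equality, conjunction and existential quantification. The nonempty pp-definable relations are exactly the subalgebras of finite powers of $\A$. By idempotence, every class of a congruence of such a subalgebra is again a subalgebra.

A \emph{WNU} operation is an idempotent operation of arity at least two with
\[
t(y,x,\ldots,x)=t(x,y,x,\ldots,x)=\cdots=t(x,\ldots,x,y).
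\]
A \emph{majority} operation is a ternary WNU whose common value above is $x$. A \emph{Mal'tsev} operation satisfies $\mal(x,y,y)=\mal(y,y,x)=x$.

\begin{theorem}[\cite{B17,Z20}]\label{th:csp}
If $\Gamma^*$ has a WNU polymorphism, then $\CSP(\Gamma^*)$ is in P. Otherwise it is NP-complete.
\end{theorem}

\begin{theorem}[\cite{MM08,KMM14}]\label{th:siggers}
A finite idempotent algebra has a WNU term operation if and only if it has a term operation $w$ satisfying $w(x,y,z,x)=w(y,x,y,z)$.
\end{theorem}

The $\CSP$ of every finite language with a Mal'tsev polymorphism is in P~\cite{BD06}. We also need basic commutator theory. We write $1$ for the total congruence.

\begin{theorem}[see \cite{FM87}]\label{th:comm}
In an algebra $R$ with a Mal'tsev term $\mal$, congruences satisfy $\alpha\vee\beta=\alpha\circ\beta$. The commutator distributes over joins in each argument, and $[\alpha,\beta]\le\alpha\wedge\beta$. A quotient $R/\eta$ is abelian if and only if $[1,1]\le\eta$. In that case it is polynomially equivalent to a module, in which $\mal(x,y,z)=x-y+z$.
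\end{theorem}

\subsection{Polynomials and Constraints}

Every function $D^e\to\Field$ is computed by a polynomial of degree at most $e(|D|-1)$. We write $[\,\cdot\,]$ for the indicator of a condition, and for such a polynomial computing it. A function on a subset of $D^n$ is \emph{$d$-local} if it is a sum of functions each depending on at most $d$ coordinates. Polynomials of degree at most $d$ are $d$-local.

The following reduction is essentially that of Bulatov and Rafiey~\cite{BR22}.

\begin{lemma}\label{lem:constants}
Let $\Delta$ be a finite set of relations pp-definable from $\Gamma^*$. From an instance $\Cc$ of $\CSP(\Delta)$ one can compute in polynomial time an instance $\Cc'$ of $\CSP(\Gamma)$, a map $\pi$ from the variables of $\Cc$ to those of $\Cc'$, and a polynomial $g$ of constant degree and size, such that
\[
\Sol(\Cc)=\{x\circ\pi\mid x\in\Sol(\Cc'),\ g(x)\ne0\}.
\]
In particular, $f\in\I_\Cc$ if and only if $g(x)f(x\circ\pi)\in\I_{\Cc'}$.
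\end{lemma}
\begin{proof}
Replace each constraint by its pp-definition, using fresh quantified variables. Add a variable $z_a$ for each $a\in D$, and replace each constraint $x_i\in\{a\}$ by $x_i=z_a$. Let $g=\prod_{a\in D}[z_a=a]$. Finally, remove all equalities by identifying variables.
\end{proof}

Taking $\Delta=\Gamma^*$ and $f=1$, Theorem~\ref{th:csp} gives the coNP-hardness statements of Corollaries~\ref{cor:log} and~\ref{cor:tri}.

\section{The Ideal Membership Problem: Tractability}\label{sect:tract}

\subsection{Overview of the Proof of Theorem~\ref{th:main}}

For a finite set $B$, let $\Zz[B]$ be the free abelian group with basis $B$. Given $S_1,\ldots,S_s\subseteq\{1,\ldots,n\}$ and $x\in D^n$, let $v_j(x)\in\Zz[D^{S_j}]$ be the basis element $x|_{S_j}$. Put
\[
v(x)=(v_1(x),\ldots,v_s(x))\in\Zz^M,\qquad M=\sum_{j=1}^s|D|^{|S_j|}.
\]
For $H\subseteq D^n$, let $\Lambda(H)$ be the subgroup generated by $v(H)$.

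\begin{theorem}\label{th:lattice}
Suppose that $\Gamma^*$ has a WNU polymorphism. Given an instance $\Cc$ of $\CSP(\Gamma^*)$ and $S_1,\ldots,S_s$, one can compute a set $H\subseteq\Sol(\Cc)$ such that
\[
\Lambda(H)=\Lambda(\Sol(\Cc))\qquad\text{and}\qquad |H|\le M\left(1+\tfrac12\log_2s\right).
\]
The time is $M^{c'}|\Cc|^{O(1)}$ for an absolute constant $c'$.
\end{theorem}

This implies Theorem~\ref{th:main}. Let $S_j$ be the variable set of the $j$-th monomial of $f$, so that $M\le N|D|^d$. On $D^n$ we have $f=\lambda\circ v$ for an additive map $\lambda:\Zz^M\to\Field$. Hence $f$ vanishes on $\Sol(\Cc)$ if and only if it vanishes on $H$.

\paragraph{Techniques.} As in~\cite{RSJ26}, we extend polymorphisms multilinearly to the vectors $v(x)$. It is shown there that the \emph{rational} span of these vectors is determined by its projections on pairs of blocks. Although~\cite{RSJ26} treats fixed degrees, that argument can be adapted to prove Theorem~\ref{th:main} for $\Field=\Qq$. Such a local description fails in positive characteristic: over $\Field_2$, the identity $x_1+\cdots+x_n=0$ on the even-weight vectors is invisible in every proper projection. We therefore construct generators rather than equations. We use the witnesses that appear in the algorithm of Bulatov and Dalmau for Mal'tsev constraints~\cite{BD06}. Without a Mal'tsev operation they need not generate the solution set, but we show that they still generate its lattice.

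\subsection{The Spanning Lemma}

\begin{definition}
A subset $R'$ of $R\subseteq D^n$ \emph{witnesses} $R$ if the following conditions hold.
\begin{enumerate}
\item[(W1)] For all $i,j\le s$, the sets $R'$ and $R$ have the same projection on $S_i\cup S_j$.
\item[(W2)] For all $i\le s$, $b\in D^{S_i}$, $l\le n$ and $a,a'\in D$: if $R$ contains $x,y$ with
\[
x|_{S_i}=y|_{S_i}=b,\qquad (x_1,\ldots,x_{l-1})=(y_1,\ldots,y_{l-1}),\qquad (x_l,y_l)=(a,a'),
\]
then $R'$ also contains such a pair.
\end{enumerate}
\end{definition}

\begin{lemma}[Spanning Lemma]\label{lem:span}
Let $R'\subseteq R\subseteq D^n$ both be closed under a WNU operation $t$. If $R'$ witnesses $R$, then $\Lambda(R')=\Lambda(R)$.
\end{lemma}

\begin{proof}
Let $k$ be the arity of $t$. In this proof a \emph{ring} is an abelian group with a $k$-linear operation, also denoted by $t$. An \emph{ideal} is a subgroup that contains every value of $t$ having an argument in the subgroup.

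Let $B_j$ be the projection of $R$ on $S_j$. Extending $t$ multilinearly makes $\Zz[B_j]$ a ring, and $v_j:R\to\Zz[B_j]$ preserves $t$. Let $\Lambda_i$ and $\Lambda_i'$ be the projections of $\Lambda(R)$ and $\Lambda(R')$ on the first $i$ blocks. They are subrings of $\Zz[B_1]\times\cdots\times\Zz[B_i]$.

Suppose that the lemma fails, and take the least $i$ with $\Lambda_i'\ne\Lambda_i$. By (W1) we have $i\ge2$, and both rings project onto $\Zz[B_i]$. By minimality both project onto $\Lambda_{i-1}$. Hence
\[
K=\{z\mid(0,z)\in\Lambda_i\}\qquad\text{and}\qquad K'=\{z\mid(0,z)\in\Lambda'_i\}
\]
are ideals of $\Zz[B_i]$, and $K'\subsetneq K$.

Choose an ideal $J$ of $\Zz[B_i]$ that is maximal subject to $K'\subseteq J$ and $K\not\subseteq J$. It exists because the group is finitely generated. Put
\[
Q=\Zz[B_i]/J,\qquad L=(K+J)/J.
\]
Then $L\ne0$, and every nonzero ideal of $Q$ contains $L$.

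Define $\psi:\Lambda_{i-1}\to Q$ by $\psi(u)=z+J$ for any $(u,z)\in\Lambda_i'$. Since $K'\subseteq J$, this is a well-defined surjective ring homomorphism. For $x\in R$ put
\[
\varphi(x)=v_i(x)+J,\qquad \delta(x)=\psi(v_1(x),\ldots,v_{i-1}(x))-\varphi(x).
\]
The map $\delta$ takes values in $L$ and vanishes on $R'$. We show that it vanishes on $R$. This gives $\psi(u)=z+J$ for all $(u,z)\in\Lambda_i$, and hence $K\subseteq J$, a contradiction.

\medskip\noindent\emph{Case 1: some value of $t$ on $Q$ with two arguments in $L$ is nonzero.}
Let $I,I'$ be ideals of $\Lambda_{i-1}$ with nonzero images under $\psi$. These images are ideals, so both contain $L$. Lift the arguments of the nonzero value to $\Lambda_{i-1}$, choosing one lift in $I$ and another in $I'$. Applying $t$ to the lifts shows that $\psi(I\cap I')\ne0$.

The kernels of the projections $\Lambda_{i-1}\to\Zz[B_j]$, $j<i$, have zero intersection. By the previous paragraph, $\psi$ vanishes on one of them, say the $j$-th. Then $\delta(x)$ depends only on $x|_{S_i\cup S_j}$, and (W1) gives $\delta=0$.

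\medskip\noindent\emph{Case 2: every value of $t$ on $Q$ with two arguments in $L$ is zero.}
Fix $b\in B_i$ and let $R_b=\{x\in R\mid x|_{S_i}=b\}$. This set is closed under $t$, and $\varphi$ has a constant value $\beta$ on it. Let $T(z)=t(z,\beta,\ldots,\beta)$ for $z\in Q$. The position of $z$ is irrelevant: this holds for the generators of $Q$ by the WNU identities, and extends by linearity.

For $x^1,\ldots,x^k\in R_b$, expand $t(\beta+\delta(x^1),\ldots,\beta+\delta(x^k))$. The terms containing two values of $\delta$ vanish, so
\begin{equation}\label{eq:der}
\delta(t(x^1,\ldots,x^k))=T\delta(x^1)+\cdots+T\delta(x^k).
\end{equation}
In particular, idempotence gives
\begin{equation}\label{eq:inv}
\delta(x)=k\,T\delta(x)\qquad(x\in R_b).
\end{equation}

We prove by downward induction on $l$ that $\delta(x)=\delta(y)$ whenever $x,y\in R_b$ agree in their first $l$ coordinates. This is trivial for $l=n$. Assume it for $l\ge1$, and let $x,y\in R_b$ agree in their first $l-1$ coordinates. By (W2) there are $x',y'\in R'\cap R_b$ that agree in their first $l-1$ coordinates and have $(x'_l,y'_l)=(x_l,y_l)$. The tuples
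\[
t(y,x',x',\ldots,x')\qquad\text{and}\qquad t(x,y',x',\ldots,x')
\]
agree in their first $l-1$ coordinates. By the WNU identities they also agree in coordinate $l$. The induction hypothesis and~\eqref{eq:der} give $T\delta(y)=T\delta(x)$, because $\delta(x')=\delta(y')=0$. Now~\eqref{eq:inv} gives $\delta(y)=\delta(x)$.

Thus $\delta$ is constant on $R_b$. Since $R_b$ meets $R'$, the constant is zero. As $b$ was arbitrary, $\delta=0$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
By Theorem~\ref{th:siggers}, applied first to $\A$ and then to $(D;w)$, there is a $4$-ary polymorphism $w$ of $\Gamma^*$ from which a WNU operation $t$ is obtained by composition.

First compute a set $H_0$ that witnesses $R=\Sol(\Cc)$. Condition (W1) makes at most $M^2$ requests, each an instance of $\CSP(\Gamma^*)$. Condition (W2) makes at most $Mn|D|^2$ requests. Each is again such an instance: take two copies of $\Cc$ sharing their first $l-1$ variables, and add singleton constraints. By Theorem~\ref{th:csp} we can decide these instances, and find solutions by fixing the variables one at a time.

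Now start with $H=\emptyset$. As long as there is a tuple
\[
x\in H_0\cup\{w(x^1,x^2,x^3,x^4)\mid x^1,\ldots,x^4\in H\}\qquad\text{with } v(x)\notin\Lambda(H),
\]
add it to $H$. Lattice membership is tested in polynomial time using the Hermite normal form.

At most $M$ additions increase the rank of $\Lambda(H)$. Each of these multiplies its covolume, measured in its real span, by at most $\|v(x)\|=\sqrt s$. Every other addition divides the covolume by at least two. The covolume starts at $1$ and is always at least $1$, since its square is a positive integer. This proves the bound on $|H|$, and the time bound follows.

At termination $\Lambda(H)$ contains $v(H_0)$ and is closed under the blockwise multilinear extension of $w$. It therefore contains $v(R')$, where $R'$ is the closure of $H_0$ under $w$. The set $R'$ is closed under $t$ and witnesses $R$. By Lemma~\ref{lem:span}, $\Lambda(H)=\Lambda(R)$.
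\end{proof}

\section{Ternary Mal'tsev Operations}\label{sect:maltsev}

In this section $\Gamma$ has a Mal'tsev polymorphism $\mal$. It is idempotent, so it is an operation of $\A$. We sample a solution by repeatedly choosing its image in simple quotients of the domains. Non-abelian and abelian quotients need separate arguments. In both we parametrize a set of representatives of the fibres by a map of low degree.

\subsection{Non-abelian Quotients}

\begin{lemma}\label{lem:nonab}
Let $R$ be a subalgebra of $\A^n$. Let $h_l:R\to E_l$, $1\le l\le k$, be homomorphisms with distinct kernels onto simple non-abelian algebras. Then $h=(h_1,\ldots,h_k)$ maps onto $\prod_lE_l$. Every nonzero $d$-local function $f:R\to\Field$ has a nonzero restriction to at least a $|D|^{-d}$ fraction of the fibres of $h$.
\end{lemma}
\begin{proof}
Let $\eta_l$ be the kernel of $h_l$; it is a maximal congruence. If $\alpha,\beta\not\le\eta_l$, then
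\[
[1,1]=[\alpha\vee\eta_l,\beta\vee\eta_l]\le(\alpha\wedge\beta)\vee\eta_l.
\]
Since $E_l$ is non-abelian, it follows that $\alpha\wedge\beta\not\le\eta_l$.

Let $\theta_i$ be the kernel of the $i$-th projection of $R$, and let $L_i=\{l\mid\theta_i\le\eta_l\}$. Let $\gamma_l$ be the meet of all $\eta_{l'}$ with $l'\ne l$ and all $\theta_i$ with $l\notin L_i$. By the first paragraph $\gamma_l\not\le\eta_l$, so $\gamma_l\circ\eta_l=1$.

Fix $x\in R$ with $f(x)\ne0$. For each $a\in E_l$ we can choose $r^{l,a}$ in the $\gamma_l$-class of $x$ with $h_l(r^{l,a})=a$. Take $r^{l,a}=x$ when $a=h_l(x)$. Define
\[
\tau_{l,a}(z)=\mal(z,x,r^{l,a}),\qquad \sigma(y)=\tau_{k,y_k}\circ\cdots\circ\tau_{1,y_1}(x)\quad\text{for }y\in\textstyle\prod_lE_l.
\]
The map $\tau_{l,a}$ acts coordinatewise. It changes neither the value of $h_{l'}$ for $l'\ne l$, nor any coordinate $i$ with $l\notin L_i$. If $h_l(z)=h_l(x)$, then $h_l(\tau_{l,a}(z))=a$. Consequently $h(\sigma(y))=y$, so $h$ is onto. Also $\sigma(h(x))=x$, and $\sigma(y)_i$ depends only on $(y_l)_{l\in L_i}$.

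Coordinate $i$ determines $(h_l)_{l\in L_i}$, so $\prod_{l\in L_i}|E_l|\le|D|$. Expand the nonzero function $f\circ\sigma$ in the basis of products $\prod_{l\in L}[y_l=a_l]$ with $a_l\ne h_l(x)$. Every set $L$ that occurs is contained in a union of at most $d$ sets $L_i$. Hence $\prod_{l\in L}|E_l|\le|D|^d$.

Choose an inclusion-maximal $L$ that occurs. Fixing the values $y_l$, $l\notin L$, does not change the coefficients of the products indexed by $L$. Thus, however these values are fixed, one of the at most $|D|^d$ remaining points has $f(\sigma(y))\ne0$.
\end{proof}

\subsection{Abelian Quotients}

\begin{lemma}\label{lem:type}
Let $E$ be a simple abelian quotient of a subalgebra $U$ of $\A^e$. Then $E$ is an $\Field_q$-vector space for a prime $q$, with $\mal(x,y,z)=x-y+z$, and $\Gamma$ encodes equations modulo $q$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:comm}, $E$ is polynomially equivalent to a simple module. For a prime $q$ dividing $|E|$, the $q$-torsion is a nonzero submodule, and so is all of $E$. The operations of $E$ are affine, so they preserve the relation $a_1-a_2+a_3=a_4$. Its preimage in $U^4$ is a subalgebra, hence pp-definable from $\Gamma^*$.
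\end{proof}

\begin{remark}\label{rem:pixley}
A majority operation cannot preserve the relation $a_1-a_2+a_3=a_4$ on a nonzero group, since this proper relation has full binary projections. So a language with Mal'tsev and majority polymorphisms is $0$-Mal'tsev. Conversely, let $\Gamma$ be $0$-Mal'tsev. By Lemma~\ref{lem:type} and idempotence, no finite algebra in the variety of $\A$ has a nonzero abelian congruence. In these algebras the commutator therefore equals the meet. So the variety is congruence distributive, and Pixley's theorem~\cite{P63} gives a majority term.
\end{remark}

The next proof uses the principle that programs over $p$-groups compute polynomials of low degree in characteristic $p$; compare~\cite{BST90}.

\begin{lemma}\label{lem:ab}
Let $\Field$ have characteristic $p>0$, and let $R$ be a subalgebra of $\A^n$. Let $h$ map $R$ to an $\Field_p$-vector space, with $h(\mal(x,y,z))=h(x)-h(y)+h(z)$. Then $h(R)$ is an affine subspace. Every nonzero $d$-local function $f:R\to\Field$ has a nonzero restriction to at least a $2^{-d(|D|-1)}$ fraction of the nonempty fibres of $h$.
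\end{lemma}
\begin{proof}
The set $h(R)$ is closed under $x-y+z$, so it is a coset of a subspace $V$. Fix $x\in R$ with $f(x)\ne0$.

Let $\mathcal M$ be the monoid of maps $R\to R$ generated by $z\mapsto\mal(z,a,b)$, for $a,b\in R$. Its elements act coordinatewise. Each shifts $h$ by a constant vector of $V$, and every vector of $V$ occurs as a shift. The monoid is transitive on $R$, since $\mal(a,a,b)=b$.

Choose an element of $\mathcal M$ with the smallest image. Composing it with another element, we may assume that it fixes $x$. Some power $\varepsilon$ of it satisfies $\varepsilon^2=\varepsilon$. Put $X=\varepsilon(R)$. Then $x\in X$, and $\varepsilon$ has shift zero. By minimality of $|X|$, the map $\varepsilon\tau$ permutes $X$ for every $\tau\in\mathcal M$. These permutations generate a group, which the shift maps homomorphically onto $V$. A Sylow $p$-subgroup $P$ also maps onto $V$.

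Choose $g_1,\ldots,g_k\in P$ whose shifts form a basis of $V$, and put
\[
\sigma(u)=g_1^{u_1}\cdots g_k^{u_k}(x),\qquad u\in\{0,\ldots,p-1\}^k.
\]
Then $h\circ\sigma$ is a bijection onto $h(R)$. It remains to bound the degree of $f\circ\sigma$.

For $g\in P$ and $\phi:X\to\Field$, let $\partial_g\phi=\phi\circ g-\phi$. Let $\mathcal F_r$ be the space of functions annihilated by every product of $r+1$ such operators, and let $\mathcal F_{-1}=0$. The functions of one fixed coordinate form a $P$-invariant space of dimension at most $|D|$. In characteristic $p$ a $p$-group acts by unitriangular matrices in a suitable basis, so this space lies in $\mathcal F_{|D|-1}$. The identity
\[
\partial_g(\phi\phi')=(\partial_g\phi)\phi'+\phi\,\partial_g\phi'+(\partial_g\phi)(\partial_g\phi')
\]
gives $\mathcal F_r\mathcal F_{r'}\subseteq\mathcal F_{r+r'}$ by induction on $r+r'$. Hence $f|_X\in\mathcal F_r$ for $r=d(|D|-1)$. Now
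\[
f(\sigma(u))=\big((1+\partial_{g_k})^{u_k}\cdots(1+\partial_{g_1})^{u_1}f\big)(x)
=\sum_\nu\big(\partial_{g_k}^{\nu_k}\cdots\partial_{g_1}^{\nu_1}f\big)(x)\prod_{l=1}^k\binom{u_l}{\nu_l},
\]
where $0\le\nu_l<p$ and $\sum_l\nu_l\le r$. This is a polynomial of degree at most $r$, with individual degrees below $p$, and it is nonzero at $u=0$.

Let $u^\nu$ be its lexicographically leading monomial. Counting roots one variable at a time shows that it is nonzero on a fraction at least $\prod_l(1-\nu_l/p)$ of $\Field_p^k$. Since $1-\nu_l/p\ge1/(\nu_l+1)\ge2^{-\nu_l}$, this fraction is at least $2^{-r}$.
\end{proof}

\subsection{Sampling a Solution}

\begin{proof}[Proof of Theorem~\ref{th:sz}(a)]
Add all subalgebras of $\A$ to $\Gamma$ as unary relations. The resulting language is preserved by $\mal$, so its $\CSP$ is in P. Let $R$ denote the current solution set, initially $\Sol(\Cc)$. Perform the following round $|D|-1$ times.
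\begin{enumerate}
\item Compute the projections $B_i=\pr_iR$. Whenever $|B_i|>1$, choose a maximal proper congruence $\mu_i$ of $B_i$, and let $E_i=B_i/\mu_i$.
\item Go through the indices $i$ with $E_i$ non-abelian. Choose uniformly a $\mu_i$-class that meets the current $\pr_iR$, and constrain $x_i$ to lie in it.
\item Do the same for the indices $i$ with $E_i$ abelian.
\end{enumerate}
In each round every projection with more than one element shrinks. So exactly one solution remains at the end, and we output it.

Suppose that a polynomial $f$ of degree $d$ is nonzero on $R$ at the start of a round. Among the maps $R\to E_i$ of Step~2, those with the same kernel determine one another. After removing such repetitions, their joint image is a full product by Lemma~\ref{lem:nonab}. So Step~2 chooses a uniformly random fibre, and $f$ stays nonzero with probability at least $|D|^{-d}$.

By Lemma~\ref{lem:type}, Step~3 is empty if $p=0$. Otherwise all its quotients are $\Field_p$-vector spaces. Their joint image is an affine subspace, so the successive uniform choices select a uniform point of it. By Lemma~\ref{lem:ab}, $f$ stays nonzero with conditional probability at least $2^{-d(|D|-1)}$.

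As $|D|\le2^{|D|-1}$, each round succeeds with probability at least $4^{-d(|D|-1)}$. Multiplying over the rounds gives the claim.
\end{proof}

\section{Polynomials with Few Terms}\label{sect:few}

We use the following theorem of Evertse, Schlickewei and Schmidt.

\begin{theorem}[\cite{ESS02}]\label{th:ess}
Let $G\le\Qq^\times$ have finite rank $r$, and let $c_1,\ldots,c_s\in\Qq^\times$. Consider the solutions in $G^s$ of $\sum_jc_jg_j=0$ in which no proper nonempty subsum vanishes. Up to a common factor, their number is bounded by a function of $r$ and $s$ alone.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:few}]
Let $\Gamma^+=\Gamma^*\cup\{D\setminus\{0\}\}$. If it has no WNU polymorphism, then $\CSP(\Gamma^+)$ is NP-complete. Given an instance, delete the constraints $x_i\ne0$ and let $f$ be the product of their variables. The original instance is satisfiable exactly when $f$ is not in the ideal of the new one. Lemma~\ref{lem:constants} turns $f$ into a polynomial with boundedly many terms. Membership in coNP is clear.

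Now suppose that $\Gamma^+$ has a WNU polymorphism, and let $f=\sum_{j\le s}c_jm_j$ with monomials $m_j$. For each $m_j$, either set one of its variables to zero or constrain all of them to be nonzero. This covers $\Sol(\Cc)$ by the solution sets of at most $(n+1)^s$ instances of $\CSP(\Gamma^+)$. Consider one such set $R$, and delete the monomials that were made zero.

On $R$ the remaining monomials take values in the group $G$ generated by the $r$ primes that occur in the numerators and denominators of $D\setminus\{0\}$. Here we use $D\subseteq\Qq_{\ge0}$. Let $\ell(x)$ be the vector of exponents of these primes in the numbers $m_j(x)$. Each coordinate of $\ell$ is $1$-local.

We have $f(x)=0$ exactly when the terms can be partitioned into minimal vanishing subsums. By Theorem~\ref{th:ess}, there are boundedly many possibilities for the partition together with the ratios $m_j(x)/m_{j'}(x)$ within its parts. Each possibility is a system of affine equations in $\ell(x)$, and this system implies $f(x)=0$. Hence there are at most $C=C(r,s)$ affine subspaces such that, on $R$, we have $f(x)=0$ if and only if $\ell(x)$ lies in one of them.

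Suppose that $f(x)\ne0$ for some $x\in R$. For each subspace choose an affine form that vanishes on it but not at $\ell(x)$. The product of these forms, composed with $\ell$, is $C$-local. It is nonzero at $x$ and zero wherever $f$ is zero. Apply Theorem~\ref{th:lattice} to $R$ and all sets of at most $C$ variables. The resulting set $H$ contains a point where this product, and hence $f$, is nonzero. So it suffices to evaluate $f$ on $H$. The subspaces need not be computed.
\end{proof}

\section{The Ideal Membership Problem: Intractability}\label{sect:hard}

\subsection{Superlogarithmic Degree}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
Consider Boolean circuits with binary gates, $L\ge2$ wires and at most $kr$ inputs, where $r=\lceil\log_2L\rceil$. Their satisfiability problem is W[P]-hard with parameter $k$. Indeed, weighted circuit satisfiability reduces to it by writing the positions of the $k$ true inputs in binary~\cite{FG06}.

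Call a variable \emph{active} if its value is $0$. The constraint $x\vee y\vee\neg z$ says that $z$ is active whenever $x$ and $y$ are; we allow $x=y$. For each wire $u$ introduce variables $z_{u,0}$ and $z_{u,1}$. For each gate $u=\mathrm{op}(u',u'')$ and bits $a,b$, let $z_{u',a}$ and $z_{u'',b}$ together activate $z_{u,\mathrm{op}(a,b)}$.

Split the inputs into $r$ groups of size at most $k$. For each group $j$ and each assignment $\alpha$ to it, introduce a variable $y_{j,\alpha}$. Let it activate $z_{u,\alpha(u)}$ for every input $u$ of the group. With $o$ the output wire, put
\[
f=z_{o,0}\prod_{j=1}^r\Big(1-\prod_\alpha y_{j,\alpha}\Big).
\]
Given a satisfying input, activate exactly the variables that describe its computation. This is a solution with $f=1$. Conversely, take a solution with $f\ne0$. Each group has an active $y_{j,\alpha}$, and choosing one per group defines an input. By induction along the circuit, $z_{u,a}$ is active whenever wire $u$ carries $a$ on this input. Since $z_{o,0}$ is not active, the circuit accepts.

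The polynomial has $2^r\le2L$ monomials, and its degree satisfies $r\le d\le2^{k+1}r$. The input length satisfies $L\le N\le2^{O(k)}L^{O(1)}$. If $\omega(r)\ge2^{k+2}$, then $d\le\omega(N)\log_2N$ and $2^{d/\omega(d)}\le2L$. So either algorithm in the statement decides the instance in time $2^{O(k)}L^{O(1)}$. If $\omega(r)<2^{k+2}$, then $L$ is bounded by a computable function of $k$, and we use exhaustive search. In either case we obtain a fixed-parameter algorithm, so $\mathrm{FPT}=\mathrm{W[P]}$.
\end{proof}

\subsection{Arithmetic Circuits}

The two ways of failing to be $p$-Mal'tsev give the same kind of gadget.

\begin{lemma}\label{lem:selector}
Suppose that $\Gamma$ is not $p$-Mal'tsev, where $p$ is the characteristic of $\Field$. There is a finite language $\Delta$, pp-definable from $\Gamma^*$, with the following property. For every $L$ one can construct in time $L^{O(1)}$ an instance of $\CSP(\Delta)$ and polynomials $\phi_1,\ldots,\phi_L$ of constant degree such that each $\phi_v$ is nonzero on some solution, and no two are nonzero on the same solution.
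\end{lemma}
\begin{proof}
Suppose first that $\Gamma$ has no Mal'tsev polymorphism. Let $e=|D|^2$, and let $a,b\in D^e$ be the tables of the two binary projections. Let $Q$ be the subalgebra of $\A^e\times\A^e$ generated by $(a,b)$, $(b,b)$ and $(b,a)$. Then $(a,a)\notin Q$, since a term producing it would be a Mal'tsev operation. Take $e$-tuples of variables $X_1,\ldots,X_L$, impose $Q(X_u,X_v)$ for all $u\ne v$, and put $\phi_v=[X_v=a]$. No solution has two tuples equal to $a$. Setting $X_v=a$ and all other tuples to $b$ gives a solution.

Suppose next that $\Gamma$ encodes equations modulo $q\ne p$ through $h:U\to E$. Choose $r$ with $L\le q^r<qL$, and take an $e$-tuple of variables $X_u$ for each $u\in\Field_q^r$. Fix $X_0$ to an element of $h^{-1}(0)$, and impose
\[
h(X_u)-h(X_0)+h(X_{u'})=h(X_{u+u'})\qquad(u,u'\in\Field_q^r).
\]
Let $\lambda:E\to\Field_q$ be a nonzero linear form. On each solution there is a unique $y\in\Field_q^r$ with $\lambda h(X_u)=\langle y,u\rangle$ for all $u$, and every $y$ occurs. For $v\in\Field_q^r$ put
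\[
\phi_v=\sum_{u\in\Field_q^r}\Big(\big[\lambda h(X_u)=\langle v,u\rangle\big]-\big[\lambda h(X_u)=\langle v,u\rangle+1\big]\Big).
\]
If $y=v$, then $\phi_v=q^r$, which is nonzero in $\Field$. If $y\ne v$, then $\langle y-v,u\rangle$ takes the values $0$ and $1$ equally often, so $\phi_v=0$. Keep any $L$ of these polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sz}(b)]
Take $k$ disjoint copies of the instance of Lemma~\ref{lem:selector}, with polynomials $\phi_{i,v}$ for $i\le k$ and $v\le L$. By Lemma~\ref{lem:constants}, the constructions below transfer to $\Gamma$, with polynomial growth in size and an additive constant in the degree.

The $L^k$ products $\prod_i\phi_{i,v_i}$ have degree $O(k)$. Their supports on the solution set are nonempty and pairwise disjoint. So under any distribution one of them is nonzero with probability at most $L^{-k}$. Choose $k=\Theta(d)$ so that the degree is at most $d$, and take $L\ge k$. The instance has $n\le L^{O(1)}$ variables, so $L^{-k}\le n^{-\Omega(d)}$.

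Now let $G$ be a simple graph on $\{1,\ldots,L\}$ and let $k\ge2$. Put
\[
f=\prod_{i<j}\ \sum_{(u,v):\,uv\in E(G)}\phi_{i,u}\,\phi_{j,v}.
\]
This is a formula of polynomial size and degree $O(k^2)$. On a solution, each copy $i$ selects at most one vertex, namely the $v$ with $\phi_{i,v}\ne0$. Thus $f\ne0$ exactly when all copies select vertices and these are pairwise adjacent. Every selection occurs, so $f\notin\I_\Cc$ if and only if $G$ has a $k$-clique. The clique problem is W[1]-hard~\cite{FG06}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
In case (i), evaluate the circuit on $2\cdot4^{(|D|-1)^2d}$ independent samples from Theorem~\ref{th:sz}(a). This has one-sided error at most $e^{-2}$. In case (ii), evaluate it on the set given by Theorem~\ref{th:lattice} for all sets of at most $d$ variables. Hardness is Theorem~\ref{th:sz}(b). Case (iii) was proved after Lemma~\ref{lem:constants}.
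\end{proof}

\section{Conclusions and Future Directions}

We have classified the Ideal Membership Problem parameterized by the degree, for all finite languages and all fields. For listed polynomials, the borderline is the one given by the $\CSP$ with constants, and polynomial time reaches logarithmic degree. For circuits, the tractable side splits according to Definition~\ref{def:pmaltsev}.

We have not classified $\IMP(\Gamma)$ when both the degree and the number of terms are unrestricted. In particular, we do not know whether $\IMP(\Gamma_0)$ is coNP-complete or solvable in quasi-polynomial time. It also remains open whether the constant $c$ in Theorem~\ref{th:main} can be taken to be $1$.

\end{document}
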